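\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Finite models for Moderately Discontinuous Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla, Heinze and Pe Pereira proved the comparison, finiteness and Hurewicz theorems of Moderately Discontinuous (MD) Homotopy for the inner and the outer metric. We prove such theorems for every subanalytic metric. For each rate $b$, the MD homotopy and homology groups of a germ $X$ are those of one finite complex, whose cohomological dimension is less than $\dim X$. This complex changes only at finitely many rational rates, and it is recovered from the Vietoris--Rips complexes of small annuli in $X$. We also answer two questions of the same authors on normal surface singularities: the MD fundamental group does not determine the inner geometry, and the MD groups do not detect Lipschitz normal embedding.
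\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that the Moderately Discontinuous invariants of an arbitrary metric subanalytic germ are the homotopy and homology groups of finitely many finite complexes.

MD Homology was defined by Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio \cite{MDH}, and MD Homotopy by the first three of them \cite{FHP}. Given a germ $(X,0,d)$ and a rate $b$, the groups $MD\pi^b_k(X)$ and $MDH^b_k(X)$ are built from families of spheres and cycles which lie at distance about $t$ from the vertex and may have gaps of size $o(t^b)$.

Both theories are defined for any subanalytic metric. Their main properties, however, rest on a comparison theorem for the outer metric, which identifies the groups with those of a punctured horn neighbourhood of $X$ in $\RR^N$ (see \cite[\S5.2]{FHP}; the homological version was proposed by Birbrair and proved in \cite{MDH}). The finiteness statements and the Hurewicz theorem in degrees $k\geq2$ are deduced from it. They pass to the inner metric by the re-embedding theorem of \cite{BM}. A general subanalytic metric, such as a gauge metric on the Heisenberg group, has no bi-Lipschitz embedding in a Euclidean space. For such metrics, as far as we know, these results were available only for $b=\infty$, apart from the Hurewicz theorem in degree one.

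Theorem \ref{theo:main} removes the hypothesis on the metric. Let $n=\dim X$. Finitely many rational numbers cut $(0,\infty)$ into intervals, and for $b$ in the $i$-th interval we have
$$MD\pi^b_k(X)\cong\pi_k(M_i),\qquad MDH^b_k(X)\cong H_k(M_i)\qquad\text{for all }k,$$
where $M_i$ is a finite complex. The cohomology of $M_i$ with any local coefficients vanishes in degrees $\geq n$, which is optimal. Its dimension is at most $\max(3,n-1)$; for $n=3$ we do not know whether it can be lowered to $2$. The role of the horn neighbourhood is taken by the Vietoris--Rips complexes of small annuli in $X$, which involve no ambient neighbourhood. The Hurewicz theorem follows for every metric. So does invariance under bi-Lipschitz homeomorphisms that are not subanalytic (Corollary \ref{cor:main}).

As in Valette's vanishing homology \cite{Val}, we work over the field of germs of functions. In \cite{FHP} a discontinuous loop is made continuous by interpolation in $\RR^N$. We interpolate instead in spaces of finitely supported measures, the thickenings of \cite{AAF}. These spaces have unbounded dimension, so o-minimal finiteness does not apply to them directly. A covering estimate, proved in Section \ref{sec:cover}, reduces the problem to two of them. Further arguments give the sharp dimension, the vanishing of Wall's finiteness obstruction, and the identification of MD Homology.

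In the last section we turn to normal complex surface singularities. The introduction of \cite{FHP} singles out two questions about them, and we answer both in the negative.
\begin{itemize}
\item The MD fundamental group does not determine the inner geometry, even if cyclic quotients are excluded (Theorem \ref{theo:inner}).
\item There is a normal surface singularity which is not Lipschitz normally embedded, although the identity map from the inner to the outer metric induces isomorphisms on all MD homotopy and homology groups (Theorem \ref{theo:lne}).
\end{itemize}
The second example also settles \cite[Problem 147]{MDH} for isolated complex singularities. Nguyen had found a real counterexample to that problem, and \cite[Question 1.27]{FP} records the isolated case and the complex case as open.

\section{Setting and notation}\label{sec:setting}

Subanalytic means globally subanalytic, and our references for o-minimal geometry are \cite{Coste,vdD}. Throughout, $(X,0,d)$ is a metric subanalytic germ of dimension $n\geq1$. Thus $X\subset\RR^N$ is bounded and subanalytic, $0\in\overline X$, and $d$ is a subanalytic metric inducing the usual topology. We do not assume that $X$ is closed, nor any inequality between $d$ and the norm. The inner metric is included, since it is bi-Lipschitz to a subanalytic one \cite{KO}. Unless stated otherwise $0<b<\infty$. For $b=\infty$ the MD groups are those of the link \cite[\S5.1]{FHP}, \cite{MDH}.

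\subsection{The field of germs}

Let $R$ be the field of germs at $0^+$ of subanalytic functions of $t$. It is an elementary extension of $\RR_{an}$. \emph{Definable} means definable over $R$, so a definable set $W$ is the germ of a subanalytic family $(W_t)$. We use three facts.

\begin{enumerate}[(F1)]
\item A definable subset of a proper convex subgroup of $R$ is bounded by an element of the subgroup. Indeed, the supremum of the absolute values exists and is at most twice one of them.
\item We regard a definable set, or an increasing union of such sets, as a space through its simplicial set of continuous definable simplices. By Hardt triviality, triangulation and \cite{BO}, a definable set $W$ has the homotopy type of $W_t$ for small $t$, which is that of a finite complex. This is compatible with any finite diagram of continuous definable maps. We call it \emph{specializing $t$}.
\item If an increasing family $W(s)$ is Hardt trivial over $[s_0,s_1]$, then the inclusion $W(s_0)\subset W(s_1)$ is a homotopy equivalence. Indeed, both ends are deformation retracts of the total space. The projection of the total space onto $W(s_1)$ is the inclusion on one end and the identity on the other.
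\end{enumerate}

The points of $X$ in the sense of \cite{FHP} are the linearly vertex approaching (l.v.a.) arcs. They form the set
$$X^*=\bigcup_{K\in\RR,\,K\geq1}A_K,\qquad A_K=\{x\in X(R): t/K\leq\|x\|\leq Kt\}.$$
We write $A_{K,t}\subset X$ for the fibre of $A_K$. Put $\fa_b=\{r\in R:r=o(t^b)\}$. Then $x\sim_by$ means $d(x,y)\in\fa_b$.

\subsection{Weak $b$-maps and the MD singular complex}

Let $E$ be closed, bounded and definable, and let $Z\subset X^*$. A \emph{weak $b$-map} $E\to Z$ is a finite closed definable cover $\{C_j\}$ of $E$ with continuous definable maps $f_j:C_j\to Z$ that are pointwise $b$-equivalent on the overlaps. We identify weak $b$-maps that are pointwise $b$-equivalent.

For a real polyhedron $E$ and $Z=X^*$, these are the weak $b$-maps of \cite{FHP} from the cone $C(E)$ to $X$. This is because a subanalytic family of closed sets, or of continuous maps, is closed, or continuous, for small $t$. The l.v.a. constant is given by (F1), and every arc in $C(E)$ can be parametrized by $t$.

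\begin{lema}\label{lem:uniform}
Up to pointwise $b$-equivalence, the weak $b$-maps $E\to Z$ are the definable maps $g:E\to Z$, continuous or not, for which there is $\delta>0$ in $R$ such that $g(z)\sim_bg(z')$ whenever $\|z-z'\|\leq\delta$.
\end{lema}
\begin{proof}
Given a weak $b$-map, let $\omega(\delta)$ be the maximum of $d(f_j(z),f_l(z'))$ over all $j,l$ and all $z\in C_j$, $z'\in C_l$ with $\|z-z'\|\leq\delta$. By definable compactness, $\omega(\delta)\to\omega(0)\in\fa_b$ as $\delta\to0$. So $\omega(\delta)\in\fa_b$ for some $\delta>0$.

Conversely, given $g$, triangulate $E$ so that $g$ is continuous on each open simplex. On each closed simplex, precompose $g$ with a homothety into the interior that moves points by at most $\delta$.
\end{proof}

\begin{definition}
Let $S_b(Z)$ be the simplicial set whose $k$-simplices are the weak $b$-maps $\Delta^k\to Z$. The \emph{MD singular complex} of $X$ is $S_b(X):=S_b(X^*)$.
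\end{definition}

Weak $b$-maps glue along closed sets, and a horn is a retract of its simplex. So $S_b(Z)$ is a Kan complex, and a weak $b$-map on a polyhedron is the same as a simplicial map from a triangulation of it. Therefore
$$\pi_k(S_b(X),\p)=MD\pi^b_k(X,\p).$$
Lemma \ref{lem:uniform}, (F1) and definable choice also give the following.
\begin{enumerate}
\item[(F4)] If $Z$ is definable, $Z\subset Z'\subset X^*$, and every point of $Z'$ is $b$-equivalent to a point of $Z$, then $S_b(Z')=S_b(Z)$.
\end{enumerate}

\section{Coverings of subanalytic metric spaces}\label{sec:cover}

An \emph{$r$-chain} is a finite sequence of points whose consecutive distances are at most $r$. A metric space is \emph{$(m,r,D)$-colourable} if it is a union of $m+1$ sets, the colours, such that the ends of every monochromatic $r$-chain are at distance at most $D$. We need such colourings with $D$ linear in $r$, that is, a bound for the Nagata dimension \cite{LS}. We use the following elementary properties.
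\begin{enumerate}[(a)]
\item Colourability passes to subsets. By Tychonoff's theorem it can be checked on finite subsets.
\item Suppose that $r$-chains in $U$ have ends within $D$, and that $(D+2r)$-chains in $U'$ have ends within $D'$. Then $r$-chains in $U\cup U'$ have ends within $D'+2D+2r$. Applied colour by colour, this colours a union of two spaces.
\item If every point of $Z$ is within $\rho$ of a point of an $(m,r+2\rho,D)$-colourable set, then $Z$ is $(m,r,D+2\rho)$-colourable.
\end{enumerate}
The next lemma is a special case of the Hurewicz-type theorem of \cite{BDLM}, and the proof uses Ostrand's device of double coverings.

\begin{lema}\label{lem:line}
Let $m\geq1$, and let $g:Z\to\RR$ satisfy $|g(x)-g(y)|\leq1$ whenever $d(x,y)\leq r$. Suppose that each slab $g^{-1}[k(m+1),(k+1)(m+1))$, $k\in\ZZ$, is $(m-1,s,Cs)$-colourable for all $s\geq r$. Then $Z$ is $(m,r,C'r)$-colourable, where $C'$ depends only on $C$.
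\end{lema}
\begin{proof}
Colour a slab by $U_1,\dots,U_m$ at scale $3s$. Let $V_i$ be the set of points of the slab within $s$ of a point of $U_i$. Let $V_0$ be the set of points lying in exactly one of $V_1,\dots,V_m$. Every point of the slab lies in two of $V_0,\dots,V_m$. An $s$-chain in $V_0$ stays in one $U_i$. Hence $s$-chains in each of $V_0,\dots,V_m$ have ends within $(3C+2)s$.

Do this with $s=r$ for even $k$ and with $s=(3C+4)r$ for odd $k$. Give $x$ the colour $i$ if it lies in the set $V_i$ of its slab and $\lfloor g(x)\rfloor\not\equiv i \bmod (m+1)$. Every point receives a colour. An $r$-chain of colour $i$ cannot cross an excluded unit interval, so it stays in two consecutive slabs. Now apply (b).
\end{proof}

We use the preparation theorem in the form given in \cite{DS}. The domain of a subanalytic function $F(p,u)$, $u\in\RR$, is covered by finitely many subanalytic sets on each of which
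$$F=a(p)\,|u-\vartheta(p)|^{\lambda}\,U(p,u),\qquad \lambda\in\QQ,\quad \tfrac12\leq U\leq2,$$
with $a$ and $\vartheta$ subanalytic.

\begin{prop}\label{prop:colour}
Let $(Z_a,d_a)$ be a subanalytic family of metric spaces with $\dim Z_a\leq m$. There is $C$ such that every $Z_a$ is $(m,r,Cr)$-colourable for every $r>0$.
\end{prop}
\begin{proof}
We drop the index $a$; no constant below depends on it. If $m=0$, the cardinalities are bounded and the claim is clear. Let $m\geq1$ and argue by induction. By cell decomposition there is a subanalytic $f:Z\to[0,1]$ whose fibres have dimension less than $m$. For fixed $h$, the induction hypothesis applies uniformly to all unions of $h$ fibres. Writing $B(x,u)$ for the closed ball, put
$$\gamma_x(u)=\sup f(B(x,u)),\qquad\text{so that}\qquad\gamma_y(u)\leq\gamma_x(u+d(x,y)).$$

Apply the preparation theorem to $\gamma_x'(u)$. The \emph{breaks} of $x$ are the points where $\gamma_x$ is not $C^1$, the endpoints of the pieces, and the numbers $|\vartheta|$. There are at most $q$ breaks, with $q$ independent of $x$. Call $x$ \emph{regular} on $I=[s,s']$ if $[s/2,2s']$ contains no break. In that case either $\gamma_x$ is constant on $I$, or $\gamma'_x(u)\asymp\beta(x)u^{\lambda-1}$ on $I$, where $\beta(x)>0$ and $\lambda$ lies in a fixed finite set $\Lambda$. The implied constants do not depend on $x$ or $I$.

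\smallskip
\emph{Claim. The points regular on $I$ form $2|\Lambda|+1$ sets, each of which is $(m,\rho,C_1\rho)$-colourable whenever $[\rho,4\rho]\subset I$. The constant $C_1$ does not depend on $I$.}
\smallskip

The first set consists of the points with $\gamma_x$ constant on $I$. The constant value $c$ does not change along a $\rho$-chain in this set, so we may fix it. Each $f(B(x,\rho))$ contains $c$ or an interval $(c-\epsilon,c)$. Hence any finite set of such points is within $\rho$ of the union of two fibres. We conclude by induction, (a) and (c).

Now fix $\lambda$. If $d(x,y)\leq\rho$, then $\gamma_y(3\rho)-\gamma_y(2\rho)\leq\gamma_x(4\rho)-\gamma_x(\rho)$. So $\beta(y)\leq C_2\beta(x)$, with $C_2>1$ independent of $\rho$ and $I$. Split the points of exponent $\lambda$ into two sets by the parity of $j=\lfloor\log_{C_2}\beta\rfloor$. Along a $\rho$-chain in either set $j$ is constant, so we may fix $j$.

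Put $\ell=C_2^j\rho^\lambda$ and $g(x)=\gamma_x(2\rho)$. There is $C_3$ such that
$$|g(x)-g(y)|\leq C_3\ell\quad\text{if }d(x,y)\leq\rho,\qquad\qquad \gamma_x(3\rho)\geq g(x)+\ell/C_3.$$
Since $\gamma_x$ is continuous on $I$, the closure of $f(B(x,3\rho))$ contains $[g(x),\gamma_x(3\rho)]$. By o-minimality, $f(B(x,3\rho))$ contains all but finitely many points of this interval.

Given a finite set $F$ of our points, take a generic translate of the lattice $\frac{\ell}{2C_3}\ZZ$. Each $x\in F$ is then within $3\rho$ of a fibre $f^{-1}(c)$, where $c$ is a lattice point in $[g(x),g(x)+\ell/C_3]$. So every slab of $F$ for the function $g/(C_3\ell)$ is within $3\rho$ of a bounded number of fibres. Induction, (c), Lemma \ref{lem:line} and (a) prove the claim.

Apply (b) to the $2|\Lambda|+1$ sets in turn, at geometrically increasing scales. We obtain $T\geq4$ such that, for every $s$, the points regular on $[s,Ts]$ form an $(m,s,Ts)$-colourable set. Put $s_i=(5T)^ir$ for $0\leq i\leq q$. The intervals $[s_i/2,2Ts_i]$ are disjoint, so every point is regular on some $[s_i,Ts_i]$. By (b) and induction on $i$, the points regular on one of the first $i+1$ intervals form an $(m,r,3Ts_i)$-colourable set. The case $i=q$ is the proposition.
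\end{proof}

\section{Comparison theorems}\label{sec:comp}

For $A\subset X$, the Vietoris--Rips complex $V(A,r)$ has as simplices the finite subsets of $A$ of diameter less than $r$. We write $V^{(m)}(A,r)$ for its $m$-skeleton.

\begin{theo}\label{theo:main}
Let $(X,0,d)$ be a metric subanalytic germ of dimension $n\geq1$. There are rational numbers $0=b_0<b_1<\dots<b_l$, finite CW complexes $M_0,\dots,M_l$ and a constant $K_0$ with the following properties, where $b_{l+1}=\infty$.
\begin{enumerate}[(i)]
\item If $b>0$ and $b_i\leq b<b_{i+1}$, then $S_b(X)\simeq M_i$. If $0<b'\leq b$ lies in the same interval, then $S_b(X)\to S_{b'}(X)$ is a homotopy equivalence. In particular $MD\pi^b_k(X,\p)\cong\pi_k(M_i)$ for all $k$.
\item Let $K_0\leq K\leq K'$, and let $b_i<c'<c<b_{i+1}$ with $c,c'$ rational. For small $t$, put $V=V(A_{K,t},t^c)$ and $V'=V(A_{K',t},t^{c'})$. There are maps $\alpha:M_i\to V$ and $\beta:V\to M_i$, depending only on $(K,c,t)$, with $\beta\alpha\simeq\id$. If $\alpha',\beta'$ are the corresponding maps for $V'$, then the inclusion $V\subset V'$ is homotopic to $\alpha'\beta$. In particular, for all $k$ at once, $\pi_k(M_i)$ is the image of $\pi_k(V)\to\pi_k(V')$, and likewise for homology.
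\item We have $H^k(M_i;\calL)=0$ for all $k\geq n$ and all local systems $\calL$. Moreover $\dim M_i\leq\max(3,n-1)$.
\item For every abelian group $G$ there are natural isomorphisms $H_k(S_b(X);G)\cong MDH^b_k(X;G)$. They carry the topological Hurewicz homomorphism to the metric one.
\end{enumerate}
\end{theo}

For $X=\RR^n$ and $b\geq1$ the model is the sphere $S^{n-1}$, so the vanishing in (iii) is optimal. The proof occupies the rest of this section. Until \S\ref{sec:finite}, $M_i$ simply denotes $S_b(X)$ for $b$ in the $i$-th interval.

\subsection{Spaces of measures}

Let $\calP_k(A,r)$ be the space of probability measures on $A$ whose support has at most $k$ points and diameter less than $r$, with the weak topology. The moments of degree at most $2k$ embed it in a Euclidean space. So it is subanalytic if $A$ is, uniformly in families, and the same formulas define it over $R$. Barycentric coordinates give a continuous map $V^{(m)}(A,r)\to\calP_{m+1}(A,r)$, which we omit from the notation. A map in the other direction comes from a partition of unity, as in \cite{AFV}.

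\begin{lema}\label{lem:theta}
Let $A\subset X$ be $(m,s,Ds)$-colourable for all $s$, and put $C=10D+5$. For every $r$ there is a map
$$\theta:\bigcup_k\calP_k(A,r)\to V^{(m)}(A,Cr),$$
continuous on each $\calP_k(A,r)$, such that the union of the supports of $\mu$ and $\theta(\mu)$ has diameter less than $Cr$. On $\calP_k(A,r)$ it is homotopic to the inclusion within $\calP_{k+m+1}(A,Cr)$. On $V(A,r)$ it is homotopic to the inclusion within $V(A,Cr)$.
\end{lema}
\begin{proof}
Colour $A$ at scale $5r$. Let $U$ run over the $5r$-chain components of the colours, and choose $x_U\in U$. Normalize the functions $\max(0,r-d(x,U))$ to a partition of unity $\phi_U$, and put
$$\theta(\mu)=\sum_U\Big(\int\phi_U\,d\mu\Big)\delta_{x_U}.$$
Let $x$ be an atom of $\mu$. The sets $U$ which occur for $\mu$ satisfy $d(x,U)<2r$, and those which occur for nearby measures satisfy $d(x,U)<5r/2$. There is at most one such $U$ of each colour. This gives continuity, the dimension bound and the diameter bound. The homotopies are linear.
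\end{proof}

Call $Z$ \emph{admissible of dimension $\leq m$} if $Z=\bigcup_{0<r\in\fa_b}Z(r)$, where $Z(r)$ is an increasing definable family of subsets of some $A_K$, each of dimension at most $m$. By (F1), every definable subset of $Z$ lies in one of these $Z(r)$. Put
$$W_k=\bigcup_{0<r\in\fa_b}\calP_k(Z(r),r),\qquad W=\bigcup_kW_k.$$

\begin{lema}\label{lem:atom}
Choosing an atom defines a natural homotopy equivalence $W\to S_b(Z)$.
\end{lema}
\begin{proof}
Let $z\mapsto\mu_z$ be a continuous definable simplex in $\calP_k(Z(r),r)$. The set $\{(z,x):\mu_z(\{x\})\geq1/k\}$ is closed and bounded, and it projects onto the simplex. By the compactness argument of Lemma \ref{lem:uniform}, any definable section of it is a weak $b$-map. All atoms of $\mu_z$ are $b$-equivalent, so we obtain a simplicial map.

We show that it is a trivial fibration. Let $\varphi=\{(C_j,f_j)\}_{j\geq1}$ be a weak $b$-map on a simplex $\Delta$, and let $\mu_0$ be a lift over $C_0=\partial\Delta$. For $j\geq1$, let $\mu_j$ be the Dirac measure at $f_j$. Take $\delta$ for $\varphi$ as in Lemma \ref{lem:uniform}. Extend each $\mu_j$, $j\geq0$, to an open neighbourhood $U_j$ of $C_j$ by a definable retraction that moves points by at most $\delta$. Let $\lambda_j$ be a definable partition of unity subordinate to $U_0$ and the sets $U_j\setminus C_0$, $j\geq1$.

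Then $\sum\lambda_j\mu_j$ is continuous and extends $\mu_0|_{C_0}$. All its atoms at $z$ are $b$-equivalent to $\varphi(z)$. By (F1) it is a simplex of $W$, and it lifts $\varphi$.
\end{proof}

\begin{prop}\label{prop:dom}
Let $Z$ be admissible of dimension $\leq m$. Let $p:W_{m+1}\to W$ and $j:W_{m+1}\to W_{2m+2}$ be the inclusions. There is a map $\sigma:W\to W_{m+1}$, factoring through a finite $m$-dimensional complex, such that
$$p\sigma\simeq\id,\qquad j\sigma p\simeq j.$$
In particular $S_b(Z)$ is dominated by a finite $m$-dimensional complex.
\end{prop}
\begin{proof}
Fix $k$. The family $\calP_k(Z(r),r)$ is trivial away from finitely many values of $r$. By (F3), its members are homotopy equivalent to $W_k$ by inclusion once $r\in\fa_b$ is large enough. So $W_k$ has the homotopy type of a finite complex.

Take $r\in\fa_b$ large, specialize $t$, and apply Proposition \ref{prop:colour} and Lemma \ref{lem:theta}. Since $Cr\in\fa_b$, we obtain a map $\theta_k:W_k\to W_{m+1}$ which factors through a finite $m$-complex. For $h\leq k$, its restriction to $W_h$ is homotopic to the inclusion within $W_{h+m+1}$. Composing a homotopy with $\theta_k$ for large $k$, we deduce:

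\smallskip
$(*)$ Two maps from a finite complex to $W_{m+1}$ that are homotopic in $W$ are homotopic in $W_{2m+2}$.
\smallskip

By $(*)$, the maps $j\theta_k$ are compatible up to homotopy. So they define a map $\sigma_1$ from the telescope of the $W_k$, hence from $W$, to $W_{2m+2}$. Its composite $e$ with the inclusion into $W$ is homotopic to the inclusion on every $W_k$. Therefore $e$ is bijective on components and on homotopy groups, and it is a homotopy equivalence. Put $\sigma=\theta_{2m+2}\,\sigma_1e^{-1}$. Then $p\sigma\simeq\id$, and $(*)$ applied to $\sigma p$ and $\id$ gives $j\sigma p\simeq j$.
\end{proof}

\begin{cor}\label{cor:crit}
Let $Z\subset Z'$ be definable subsets of $X^*$ of dimension at most $m$, and let $b'\leq b$. Let $f:W\to W'$ be the inclusion of the spaces attached to $(Z,b)$ and $(Z',b')$. If $f$ restricts to homotopy equivalences $f_1:W_{m+1}\to W'_{m+1}$ and $f_2:W_{2m+2}\to W'_{2m+2}$, then it is a homotopy equivalence.
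\end{cor}
\begin{proof}
Put $g=pf_1^{-1}\sigma'$. Then $fg\simeq p'\sigma'\simeq\id$. Since $f_2$ is an equivalence, $pf_1^{-1}$ factors up to homotopy through $j'$. Hence $pf_1^{-1}\sigma'p'\simeq pf_1^{-1}$, and
$$gf\simeq gfp\sigma= pf_1^{-1}\sigma'p'f_1\sigma\simeq p\sigma\simeq\id.\qedhere$$
\end{proof}

\subsection{Jumping rates and comparison with Vietoris--Rips complexes}

\begin{proof}[Proof of Theorem \ref{theo:main} (i)]
Apply Hardt triviality to the two families
$$P(K,r)_t=\calP_{n+1}(A_{K,t},r),\qquad Q(K,r)_t=\calP_{2n+2}(A_{K,t},r),$$
and take a compatible cell decomposition of the space of parameters $(K,t,r)$. We obtain a number $K_0$, a continuous function $t_0(K)>0$, and finitely many positive continuous functions $\rho_h$ on $\{K\geq K_0,\ 0<t<t_0(K)\}$. Both families are trivial over each band cut out by the graphs $r=\rho_h(K,t)$.

By the preparation theorem, after increasing $K_0$ and decreasing $t_0$, we have $\rho_h\asymp a_h(K)t^{e_h}$ with $e_h\in\QQ$ and $a_h$ continuous and positive. Let $b_1<\dots<b_l$ be the positive exponents $e_h$.

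Let $K_0\leq K\leq K'$ be real, and let $0<r\leq r'$ be elements of $R$ whose orders in $t$ lie in $(b_i,b_{i+1})$. For small $t$ the rectangle $[K,K']\times[r(t),r'(t)]$ lies in one band. By (F2) and (F3),
\begin{equation}\label{eq:stable}
P(K,r)\subset P(K',r')\ \text{ and }\ Q(K,r)\subset Q(K',r')\ \text{ are homotopy equivalences.}
\end{equation}
If $b_i\leq b<b_{i+1}$, such elements $r$ are cofinal in $\fa_b$. By Corollary \ref{cor:crit} and Lemma \ref{lem:atom}, the map $S_b(A_K)\to S_{b'}(A_{K'})$ is an equivalence for $b'\leq b$ in this interval. Letting $K'\to\infty$ shows that $S_b(A_K)\to S_b(X)$ is an equivalence for all $K\geq K_0$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (ii)]
Identify all the spaces $P(K,r)$ in \eqref{eq:stable} with one space $P$, and likewise for $Q$. Proposition \ref{prop:dom} gives $p:P\to M_i$ and $\sigma:M_i\to P$. The map $p$ extends to $Q$, and $\sigma p$ is homotopic to the identity within $Q$.

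Let $C$ be the constant of Lemma \ref{lem:theta} for subsets of $X$, with $m=n$. Put $r=t^c$, specialize $t$, and define
$$\alpha:M_i\xrightarrow{\sigma}P(K,r/C)\xrightarrow{\theta}V,\qquad
\beta:V\xrightarrow{\theta}P(K,Cr)\xrightarrow{p}M_i.$$
On $P$, each of the maps $\theta$ is homotopic to the inclusion within $Q$. So $\beta\alpha\simeq p\sigma\simeq\id$. The map $\theta$ occurring in $\alpha'$ extends to $Q$, and $C^2t^c\leq t^{c'}$ for small $t$. So $\alpha'\beta=\theta\sigma p\theta\simeq\theta\theta$, which is homotopic to the inclusion by Lemma \ref{lem:theta}.
\end{proof}

\subsection{Finiteness properties}\label{sec:finite}

The annuli have dimension $n$. We gain one dimension by moving them along the radius.

\begin{prop}\label{prop:cd}
We have $H^k(S_b(X);\calL)=0$ for all $k\geq n$ and all local systems $\calL$.
\end{prop}
\begin{proof}
For $k>n$ this follows from Proposition \ref{prop:dom}, so let $k=n$. Choose $q$ larger than the number of connected components of every set $\{\|y\|:y\in X,\ d(x,y)<s\}$. For a real $T>K_0^2$, the annuli
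$$B_h=\{x\in X(R):T^ht/K_0\leq\|x\|\leq K_0T^ht\},\qquad 1\leq h\leq q,$$
are disjoint. Let $\Gamma$ be the intersection of $X(R)$ with $q-1$ spheres, one in each gap. Then $\dim\Gamma\leq n-1$. By the choice of $q$, an open $d$-ball which meets every $B_h$ also meets $\Gamma$.

Let $A=A_K$ contain all the $B_h$. The substitution $t\mapsto T^ht$ is an automorphism of $R$ which preserves $X^*$ and $\fa_b$ and carries $A_{K_0}$ to $B_h$. So each inclusion $S_b(B_h)\subset S_b(A)$ is an equivalence.

Take a finite complex $E$ and a map $e:E\to S_b(A)$ with a homotopy right inverse. By Lemma \ref{lem:atom} there are $k'$ and $r\in\fa_b$ such that $e$ lifts, up to homotopy, to maps $e_h:E\to\calP_{k'}(B_h,r)$ which are homotopic to each other in $\calP_{k'}(A,r)$.

Specialize $t$ and put $Y=V^{(n)}(A,Cr)$. Let $Y_h$ be the full subcomplex on the vertices at distance less than $Cr$ from $B_h$. Then $\theta e_h$ takes values in $Y_h$. The vertices of $Y_0=\bigcap_hY_h$ are at distance less than $Cr$ from $\Gamma$. By (F4), the restriction to $Y_0$ of the natural map $Y\to S_b(A)$ factors through $S_b(\Gamma)$, which is dominated by an $(n-1)$-complex.

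Hence the pull-back to $Y$ of a class $a\in H^n(S_b(A);\calL)$ is represented by a cochain vanishing on $Y_0$. Write this cochain as a sum of cochains $a_h$ vanishing on $Y_h$. They are cocycles, because $\dim Y\leq n$. The maps $\theta e_h:E\to Y$ are all homotopic, and $(\theta e_h)^*a_h=0$. Therefore $e^*a=\sum_h(\theta e_1)^*[a_h]=0$, and so $a=0$.
\end{proof}

To pass from finite domination to finiteness we need a cover by pieces that carry no fundamental group.

\begin{lema}\label{lem:pi1}
Let $A\subset X^*$ be definable with $S_b(A)$ connected, and let $b'>b$. Then $A$ is a finite union of definable sets $Z_h$ such that every loop in $S_{b'}(Z_h)$ is null-homotopic in $S_b(A)$.
\end{lema}
\begin{proof}
Put $\pi=\pi_1(S_b(A))$. Partition $A$ into cells, and join the base point to a point of each cell by a path in $S_b(A)$. Continuing inside the cell gives a homotopy class of paths to every $x\in A$. If $x\sim_by$, the paths to $x$ and to $y$ end at the same vertex, and they define an element $\chi(x,y)\in\pi$. We have $\chi(x,z)=\chi(x,y)\chi(y,z)$.

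Fix a rational $c\in(b,b')$. For two cells $B,B'$, the function $\chi$ is constant along definable paths in $\{(x,y)\in B\times B':d(x,y)<t^c\}$. So on the set $\{d<t^c\}$ it takes finitely many values and has definable fibres.

Let $\calU$ be a sufficiently saturated and homogeneous elementary extension of $R$. Let $\mathfrak b\subset\calU$ be the set of elements whose absolute value is less than every $r\in R$ with $r>\fa_{b'}$. It is a convex subgroup. Write $x\approx y$ if $d(x,y)\in\mathfrak b$. Since $t^c>\fa_{b'}$, the cocycle $\chi$ extends to this equivalence relation on $A(\calU)$.

By \cite{BP} the structure $(\calU,\mathfrak b)$ is weakly o-minimal: its definable subsets of the line are finite unions of convex sets. Hence every finite definable partition of a nonempty set in this structure has a canonical \emph{last part}. On the line, it is the part containing a final segment of the set. In general it is defined recursively, as the part which is last in the fibre over $x_1$ for all sufficiently large $x_1$ in the first projection.

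Partition the $\approx$-class of $x$ by the values of $\chi(x,\cdot)$. This partition depends only on the class. Let $\epsilon(x)$ be the value of $\chi(x,\cdot)$ on the last part. Then $\epsilon(x)=\chi(x,y)\epsilon(y)$ for $x\approx y$, and $\epsilon$ is invariant under $\mathrm{Aut}(\calU/R)$. So $\chi(x,y)=1$ whenever $x\approx y$ and $x,y$ have the same type over $R$.

By saturation, every type in $A$ over $R$ contains a definable set $Z$, lying in one cell, such that $\chi=1$ on $Z^2\cap\{d<r\}$ for some $r>\fa_{b'}$. By compactness, finitely many such sets $Z_h$ cover $A$. A loop in $S_{b'}(Z_h)$ consists of continuous paths in one cell, separated by jumps $x\sim_{b'}y$. Its class in $\pi$ is the product of the corresponding elements $\chi(x,y)$, which all equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (iii) and of the finiteness of $M_i$]
We use the following theorem of Wall \cite{Wall}. Let $S$ be connected and finitely dominated, with fundamental group $\pi$. Suppose that its cohomology with any local coefficients vanishes above degree $m$, and that $C_*(S;\ZZ\pi)$ is equivalent to a finite complex of finitely generated free modules. Then $S$ is homotopy equivalent to a finite complex of dimension at most $\max(3,m)$. By Propositions \ref{prop:dom} and \ref{prop:cd}, only the condition on chains remains to be checked.

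Take $b<b'$ in the $i$-th interval. Each component of $S_b(A_{K_0})$ has the form $S_b(A)$, where $A$ is a union of definably connected components of $A_{K_0}$. The map $S_{b'}(A)\to S_b(A)$ is an equivalence. Take the cover $\{Z_h\}$ of Lemma \ref{lem:pi1}. For a nonempty set $J$ of indices put
$$Z_J=\{x\in A:d(x,Z_h)\in\fa_{b'}\text{ for all }h\in J\}.$$
This set is admissible for $b'$, so $S_{b'}(Z_J)$ is finitely dominated. By (F4) it lies in $S_{b'}(Z_h)$ for $h\in J$, so the local system $\ZZ\pi$ is trivial on it. Thus
$$C_*(S_{b'}(Z_J);\ZZ\pi)\cong C_*(S_{b'}(Z_J);\ZZ)\otimes\ZZ\pi,$$
and this is equivalent to a finite free complex.

The open sets $\{\mu:\int d(x,Z_h)\,d\mu<r\}$ cover $\calP_k(A,r)$, and they increase with $k$ and $r$. The union over $k$ and $r\in\fa_{b'}$ of their intersections for $h\in J$ is the space $W$ attached to $Z_J$. By Mayer--Vietoris and Lemma \ref{lem:atom}, $C_*(S_{b'}(A);\ZZ\pi)$ is obtained, up to equivalence, from the complexes above by finitely many mapping cones. So it is equivalent to a finite free complex.
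\end{proof}

\subsection{MD Homology and the metric Hurewicz isomorphism theorem}

The group $MDC^b_k(X)$ is generated by the continuous l.v.a. simplices $\tau:C(\Delta^k)\to X$, with two kinds of relations \cite{MDH}, \cite[\S3.8]{FHP}. First, $b$-equivalent simplices are equal. Second, $\tau=\sum\pm\,\tau\rho_h$ for every \emph{homological subdivision}, that is, for every family of l.v.a. parametrizations $\rho_h$ of the maximal simplices of a subanalytic triangulation of $C(\Delta^k)$. The signs are given by the orientations. We omit the coefficient group $G$ from the notation.

\begin{lema}\label{lem:swindle}
We have $MDC^b_k(X)=0$ for $k\geq\dim X$.
\end{lema}
\begin{proof}
Let $\tau$ be a $k$-simplex. Trivialize the function $\|\tau\|$ compatibly with the faces, and triangulate a level set. This gives a homological subdivision after which $\|\tau\|=t$. So we may assume that $\tau$ is a continuous definable map on $\Delta^k$ whose image has dimension less than $k$.

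For a closed definable $B\subset\Delta^k$, let $[B]\in MDC^b_k(X)$ be the sum of the restrictions of $\tau$ to the oriented $k$-simplices of a triangulation of $B$. By passing to common refinements, one sees that $[B]$ is well defined, and additive for unions whose intersection has dimension less than $k$.

Suppose that $B\cong F\times[0,1]$ definably, and that $\tau|_B$ is $b$-equivalent to a continuous map independent of the last coordinate. Halving the interval gives $[B]=2[B]$, so $[B]=0$. We cut $\Delta^k$ into such sets.

By Hardt triviality for $\tau$, the simplex is, up to a nowhere dense set, a finite disjoint union of open sets $U\cong(0,1)^k$ on which $\tau$ does not depend on the last coordinate $u_k$. Define $\phi=\min_h\min(u_h,1-u_h)$ on each $U$, and $\phi=0$ elsewhere. This function is continuous. For small $\epsilon>0$ in $R$, the set $\{\phi\geq\epsilon\}$ is a disjoint union of cubes of the required kind.

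Triangulate $\Delta^k$ so that $\phi$ is linear on simplices \cite[Theorem 4.5]{Coste}. For small $\epsilon$, a $k$-simplex meeting $\{\phi\leq\epsilon\}$ is a join $F_0*F_1$ of nonempty faces, with $\phi=0$ on $F_0$ and $\phi>\epsilon$ on $F_1$. Its intersection with $\{\phi\leq\epsilon\}$ is homeomorphic to the product of $F_0$ and the cone over $F_1$. By Lemma \ref{lem:uniform}, for small $\epsilon$ the map $\tau$ is $b$-equivalent there to its composite with the projection to $F_0$. So these pieces are also of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (iv)]
Subdividing a weak $b$-map into continuous pieces defines a surjective chain map
$$\Phi:C_*(S_b(X))\to MDC^b_*(X).$$
The metric Hurewicz homomorphism of \cite[\S3.8]{FHP} is defined by the same formula. So it suffices to show that $\ker\Phi$ is acyclic.

Let $F_k\subset S_b(X)$ be the union of the complexes $S_b(Y)$ over all subanalytic subgerms $Y\subset X$ with $\dim Y\leq k+1$. It contains every $k$-simplex. Apply Propositions \ref{prop:dom} and \ref{prop:cd} to the subgerms. With the universal coefficient theorem they give $H_k(F_{k-1})=0$.

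A $k$-simplex $\tau$ of $S_b(X)$ has a class $[\tau]\in H_k(F_k,F_{k-1})$. We claim that $[\tau]=\sum\pm[\tau\rho_h]$ for every homological subdivision. Let $E\subset C(\Delta^k)$ be the union of the non-maximal simplices of the subdivision, so that $\dim E\leq k$. By (F2), continuous l.v.a. simplices compute the ordinary homology of the punctured pair $(C(\Delta^k),E)$. In this homology $\id=\sum\pm\rho_h$. Composition with $\tau$ sends this pair to $(F_k,F_{k-1})$, which proves the claim. It follows that $z\mapsto[z]$ factors through $\Phi$.

Let $z$ be a $k$-cycle with $\Phi z=0$. Then $[z]=0$. Since $H_k(F_k)\to H_k(F_k,F_{k-1})$ is injective, $z=\partial w$ for some $w\in C_{k+1}(F_k)$. Lemma \ref{lem:swindle}, applied to a subgerm carrying $w$, gives $\Phi w=0$.
\end{proof}

\begin{cor}\label{cor:main}
Let $(X,0,d)$ be any metric subanalytic germ.
\begin{enumerate}
\item If $X$ is $b$-connected, $k\geq2$, and $MD\pi^b_h(X,\p)$ is trivial for $1\leq h<k$, then the Hurewicz homomorphism $MD\pi^b_k(X,\p)\to MDH^b_k(X;\ZZ)$ is an isomorphism.
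\item The group $MD\pi^b_1(X,\p)$ is finitely presented, and $MDH^b_\bullet(X;\ZZ)$ is finitely generated. If $MD\pi^b_1(X,\p)$ is finite, every $MD\pi^b_k(X,\p)$ is finitely generated.
\item If there is a bi-Lipschitz l.v.a. homeomorphism $f:X\to X'$, subanalytic or not, then $S_b(X)\simeq S_b(X')$.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (2) are the classical statements for finite complexes.

For (3), take rational numbers $c_1>\dots>c_6$ slightly larger than $b$, and rapidly increasing $K_1<\dots<K_6$. Let $\alpha_h,\beta_h$ and $\alpha'_h,\beta'_h$ be the maps of Theorem \ref{theo:main} (ii) for $X$ and $X'$. For small $t$, both $f$ and $f^{-1}$ induce simplicial maps from the $h$-th complex of one germ to the next complex of the other. Put $g=\beta_4f^{-1}\alpha'_3$. By (ii), both $g\circ(\beta'_2f\alpha_1)$ and $(\beta'_6f\alpha_5)\circ g$ are homotopic to the identity. So $g$ is a homotopy equivalence.
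\end{proof}

\begin{remark}
Some hypothesis on the fundamental group is needed at the end of (2), and also in the corresponding statement of \cite[\S5.3]{FHP}. The straight cone over $S^1\vee S^2$ shows this.

For a subgerm $Y$, the relative MD homotopy groups are those of the pair $(S_b(X),S_b(Y))$, provided that boundaries are required to be weak $b$-maps into $Y$. By Lemma \ref{lem:uniform} and definable choice, this requirement agrees with that of \cite{FHP} when $b\geq1$ and $d\geq d_{out}$. Parts (i) and (iv) of Theorem \ref{theo:main} extend to pairs by naturality and the five lemma.
\end{remark}

\section{The MD fundamental group and the Lipschitz geometry of normal surface singularities}

Let $D$ be a divisor of positive degree on a smooth projective curve $\Sigma$. We consider the normal surface
$$X(\Sigma,D)=\operatorname{Spec}\bigoplus_{k\geq0}H^0(\Sigma,kD),$$
embedded by homogeneous generators. It is resolved by the total space of $\mathcal O(-D)$. Let $\nu$ be a smooth semialgebraic hermitian norm on this bundle. We identify the link with the circle bundle $L=\{\nu=1\}$.

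In the first examples the number of thick pieces varies while the link stays fixed. The same phenomenon occurs in the Brian\c{c}on--Speder family, see \cite{BNP}.

\begin{theo}\label{theo:inner}
For every $g\geq3$ there are $g-1$ normal surface singularities, none of them a cyclic quotient, with the following properties. Their systems of groups $(MD\pi^b_1)_{b\in(0,\infty]}$ for the inner metric are isomorphic, and no two of them are inner bi-Lipschitz homeomorphic.
\end{theo}
\begin{proof}
Let $\Sigma$ have genus $g$. For $2\leq j\leq g$ put
$$D=(g-j+1)p_1+p_2+\dots+p_j,\qquad X=X(\Sigma,D),$$
with general points $p_i$. The link $L$ does not depend on $j$, and its fundamental group is infinite.

We have $h^0(gp)=1$ if $p$ is not a Weierstrass point, so $h^0(D)=1$ by semicontinuity. Hence the class of $D$ varies in a family of dimension $j\geq2$, and we may assume that $2D\not\sim K_\Sigma+2p$ for all $p$. Then $h^1(2D-2p)=0$ for all $p$, so $|2D|$ has no base points and defines an immersion. Thus there is a single generator $z$ of degree one, and the functions of degree two define an immersion $\psi:X\setminus\{0\}\to\CC^{g+1}$.

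We claim that $\pi_1(L)=MD\pi_1^\infty(X)\to MD\pi^b_1(X)$ is an isomorphism for $b\geq2$, and that $MD\pi^b_1(X)$ is trivial for $b<2$. For $b<1$ all points are $b$-equivalent, so let $b\geq1$.

\emph{Surjectivity.} Two $b$-equivalent points are joined by a definable path of length $o(t^b)$, see \cite{KO}. This path lies in $X^*$, and all its points are $b$-equivalent. Inserting such paths at the jumps of a loop makes it continuous without changing its class.

\emph{Injectivity for $b\geq2$.} Let $\kappa:X\setminus\{0\}\to L$ be the projection along the $\RR_{>0}$-orbits. By homogeneity, $\|d\psi(v)\|\gtrsim\nu^2\|d\kappa(v)\|$ for tangent vectors $v$. On $X^*$ we have $\nu\gtrsim t$. So $x\sim_by$ implies $\|\kappa(x)-\kappa(y)\|=o(1)$. Hence $x\mapsto(t\kappa(x),t)$ sends weak $b$-maps into $X$ to weak $1$-maps into the straight cone $C(L)$. Since $MD\pi^1_1(C(L))=\pi_1(L)$ by \cite[\S5.5]{FHP}, this gives a left inverse.

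\emph{Triviality for $b<2$.} The curve $F=\{z=1\}$ projects isomorphically onto $\Sigma\setminus\{p_1,\dots,p_j\}$. Near $p_2$ we have $z=w\xi$, where $w$ is a coordinate on $\Sigma$ and $\xi$ is a fibre coordinate. So a small loop around $p_2$ in $F$ is homotopic to a circle fibre. Therefore $\pi_1(F)\to\pi_1(L)$ is onto. Letting $t\in\CC^*$ act on a semialgebraic loop in $F$ gives an l.v.a. loop on which $z=t$ and whose length is $O(t^2)$. This loop is $b$-equivalent to a constant one. The claim is proved.

It remains to distinguish the germs. On the resolution, the maximal ideal generates $(\xi)$ away from the $p_i$, and it generates $\xi\cdot(w^m,\xi)$ at a point of multiplicity $m$ in $D$. So the normalized blow-up of the origin has one exceptional component for each $p_i$. The curve $\Sigma$ is contracted in it, because $z$ is the only generator of degree one. By \cite[\S2]{BNP}, $X$ has $j$ thick pieces. This number is an inner bi-Lipschitz invariant \cite[Theorem 1.9]{BNP}.
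\end{proof}

\begin{theo}\label{theo:lne}
Let $(X,0)$ be the normalization of the cone $\{x^3z+y^2z^2+y^4=0\}\subset\CC^3$. Then $X$ is not Lipschitz normally embedded, but the identity $(X,d_{inn})\to(X,d_{out})$ is a metric homotopy equivalence. In particular it induces isomorphisms on $MD\pi^b_k$ and $MDH^b_k$ for all $k$ and all $b\in(0,\infty]$.
\end{theo}
\begin{proof}
The only singular point of the quartic is an ordinary cusp at $(0:0:1)$. So $X=X(\Sigma,D)$, where $\Sigma$ has genus $2$ and $D$ has degree $4$. By Riemann--Roch, $x,y,z$ span the functions of degree one, and $2D$ is very ample.

Let $w$ be an algebraic local coordinate on $\Sigma$ at the cusp. Use $(z,w)$ as coordinates near the curve $w=0$ of $X$, and put $U=\{|w|\leq\delta\}$ for small $\delta$. A function of degree $k$ has the form $z^k\varphi(w)$. The functions $x/z$ and $y/z$ generate $\CC\{w^2,w^3\}$, and some function of degree two has $\varphi'(0)\neq0$. So, for points of $U$ with $|z|\asymp|z'|\asymp t$,
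\begin{equation}\label{eq:dout}
d_{out}\asymp|z-z'|+t|w^2-w'^2|+t|w^3-w'^3|+t^2|w-w'|.
\end{equation}
The points $(t,\pm t^{1/2})$ are therefore at outer distance $\asymp t^{5/2}$. Consider a path joining them. If it leaves the region of $U$ where $t/2\leq|z|\leq2t$, its length is $\gtrsim t$. Otherwise its length is $\gtrsim t\int|d(w^2)|\gtrsim t^2$. So $X$ is not Lipschitz normally embedded.

Let $d'$ be the metric on $X$ of the straight cone over $L$, with radius $\nu$. Near the origin, $d_{out}\leq d_{inn}\lesssim d'$. The map $(x,y,z)$ is injective, homogeneous of degree one, and an immersion off the curve $w=0$. By homogeneity and compactness, $d_{out}\asymp d'$ on pairs of points that are not both in $U$. The same holds for pairs in which one point is much closer to the origin than the other.

For $\lambda\in[0,1]$, let $\eta_\lambda$ be equal to $\lambda$ on $[0,\delta]$, equal to $1$ on $[2\delta,\infty)$, and affine in between. Put
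$$H_\lambda(z,w)=(z,\eta_\lambda(|w|)\,w),$$
and extend it by the identity. These maps are uniformly l.v.a. and uniformly Lipschitz for $d'$, and they fix the curve $w=0$. They are uniformly Lipschitz for $d_{out}$: this follows from \eqref{eq:dout} for the pairs to which it applies, and from $d_{out}\asymp d'$ for the other pairs. Hence they are uniformly Lipschitz for $d_{inn}$ as well.

Finally, $H_0:(X,d_{out})\to(X,d_{inn})$ is Lipschitz. Indeed, two points of $U$ have images at inner distance $\lesssim|z-z'|$, and for the other pairs we use $d'$ again. Since $H_1=\id$, the map $H_0$ is a metric homotopy inverse of the identity. The last assertion follows from metric homotopy invariance \cite[\S3.7]{FHP}, \cite{MDH}.
\end{proof}

Two questions remain open.

\begin{problem}
\begin{enumerate}
\item If $\dim X=3$, can the complexes $M_i$ be chosen of dimension $2$?
\item Does the whole sequence of spaces $M_l\to\dots\to M_0$ determine the inner geometry of a normal surface singularity that is not a cyclic quotient?
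\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAF} M. Adamaszek, H. Adams, F. Frick, \emph{Metric reconstruction via optimal transport}, SIAM J. Appl. Algebra Geom. 2 (2018).

\bibitem{AFV} H. Adams, F. Frick, \v{Z}. Virk, \emph{Vietoris thickenings and complexes have isomorphic homotopy groups}, arXiv:2206.08812.

\bibitem{BP} Y. Baisalov, B. Poizat, \emph{Paires de structures o-minimales}, J. Symbolic Logic 63 (1998).

\bibitem{BO} E. Baro, M. Otero, \emph{On o-minimal homotopy groups}, Q. J. Math. 61 (2010).

\bibitem{BM} L. Birbrair, T. Mostowski, \emph{Normal embeddings of semialgebraic sets}, Michigan Math. J. 47 (2000).

\bibitem{BNP} L. Birbrair, W. D. Neumann, A. Pichon, \emph{The thick-thin decomposition and the bilipschitz classification of normal surface singularities}, Acta Math. 212 (2014).

\bibitem{BDLM} N. Brodskiy, J. Dydak, M. Levin, A. Mitra, \emph{A Hurewicz theorem for the Assouad--Nagata dimension}, J. London Math. Soc. 77 (2008).

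\bibitem{Coste} M. Coste, \emph{An introduction to o-minimal geometry}, Pisa, 2000.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DS} L. van den Dries, P. Speissegger, \emph{O-minimal preparation theorems}, in Model theory and applications, Quad. Mat. 11 (2002).

\bibitem{FP} L. Fantini, A. Pichon, \emph{On Lipschitz normally embedded singularities}, in Handbook of geometry and topology of singularities IV, Springer, 2023. Numbering as in arXiv:2202.13725.

\bibitem{FHP} J. Fern\'andez de Bobadilla, S. Heinze, M. Pe Pereira, \emph{Moderately Discontinuous Homotopy}, Int. Math. Res. Not. 2022, no. 23, 18346--18400. Numbering as in arXiv:2007.01538.

\bibitem{MDH} J. Fern\'andez de Bobadilla, S. Heinze, M. Pe Pereira, J. E. Sampaio, \emph{Moderately Discontinuous Homology}, Comm. Pure Appl. Math. 75 (2022). Numbering as in arXiv:1910.12552.

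\bibitem{KO} K. Kurdyka, P. Orro, \emph{Distance g\'eod\'esique sur un sous-analytique}, Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem{LS} U. Lang, T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no. 58.

\bibitem{Val} G. Valette, \emph{Vanishing homology}, Selecta Math. 16 (2010).

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965); part II, Proc. Roy. Soc. London Ser. A 295 (1966).

\end{thebibliography}

\end{document}
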